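\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Overcrowding, one particle at a time]
{Overcrowding Estimates for the Coulomb Gas, One Particle at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Thoma's high-density Jancovici--Lebowitz--Manificat
law, which bounds the probability that a Coulomb gas overcrowds a ball. We
obtain the law in full: in every dimension $d\geq2$, at every temperature,
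under superharmonic perturbations, and with the same coefficients. The known
proof displaces all particles of the ball together and iterates over growing
radii. We displace one particle and maximize over the center of the ball, which
gives a one-step recursion at a fixed radius. The only inputs are Newton's
theorem and Jensen's inequality. The same idea bounds the $k$-point correlation
functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}\label{s.setting}
Fix $d\geq2$, $N\geq1$ and $\beta>0$. Let $\g(x)=-\log|x|$ if $d=2$ and
$\g(x)=|x|^{2-d}$ if $d\geq3$. The Coulomb gas with potential $W$ and
perturbation $U$ is the law $\P=\P^{W,U}_{N,\beta}$ of
$X_N=(x_1,\ldots,x_N)\in(\R^d)^N$ with density
\begin{equation}\label{e.def}
p=\frac{e^{-\beta\Ham}}{\mathcal Z},\qquad
\Ham(X_N)=\sum_{i<j}\g(x_i-x_j)+\sum_{i=1}^N W(x_i)+U(X_N).
\end{equation}
Our hypotheses are those of Thoma \cite{T22}:
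\begin{itemize}
\item $\Delta W\leq\kappa$ on $\R^d$, for some $\kappa\geq0$;
\item $U$ is measurable, symmetric, and superharmonic in each variable;
\item the normalizing constant satisfies $0<\mathcal Z<\infty$.
\end{itemize}
Here a function is superharmonic if it takes values in $(-\infty,\infty]$, is
lower semicontinuous, and dominates its spherical means. We read the first
hypothesis as saying that $W-\frac{\kappa}{2d}|x|^2$ is superharmonic, so no
smoothness is needed.

These hypotheses survive conditioning. Given $x_1=w$, the remaining particles
$X'=(x_2,\ldots,x_N)$ have the law
\begin{equation}\label{e.cond}
\P^{W,U_w}_{N-1,\beta},\qquad U_w(X')=U(w,X')+\sum_{j=2}^N\g(w-x_j),
\end{equation}
and $U_w$ is again symmetric and superharmonic in each variable.

Write $X(A)$ for the number of particles in $A\subset\R^d$. Theorem 1 of
\cite{T22} bounds the upper tail of $X(B)$ for a ball $B$, uniformly in $N$, in
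$U$, and in the position of $B$. The clustering, gap and discrepancy theorems
of that paper all rest on it. Our purpose is to give it a simpler proof.

\subsection{A model computation}\label{s.model}
The idea is easiest to see on the mean of $X(B)$. Let $B$ have radius $R$, let
$L\geq2R$, and let $\sigma_L$ be the uniform probability measure on the sphere
$\{|y|=L\}$. Put
\begin{equation}\label{e.ab}
a=\g(2R)-\g(L),\qquad b=\frac{\kappa L^2}{2d},
\end{equation}
where $\g(r)$ is the value of $\g$ at distance $r$ from the origin. Suppose that
$B$ contains $x_1$ and at least $q$ other particles. Spreading the charge of
$x_1$ over the sphere of radius $L$ around it saves at least $a$ in energy for
each of these particles, and costs at most $b$ in potential. This leads
(Lemma~\ref{l.mean}) to
\begin{equation}\label{e.one}
p(x_1,X')\leq e^{\beta(b-aq)}\int p(x_1+y,X')\,\sigma_L(dy).
\end{equation}

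Let $m\in(0,N]$ be the supremum of $\E[X(B)]$ over \emph{all} balls of radius
$R$. Take $q=X(B)-1$ in \eqref{e.one}, multiply by $Ne^{\beta aq}$, and
integrate over $\{x_1\in B\}$. By exchangeability,
\[
\E\big[X(B)\,e^{\beta a(X(B)-1)}\big]
\leq e^{\beta b}\int\E[X(B+y)]\,\sigma_L(dy)\leq e^{\beta b}m.
\]
The function $t\mapsto te^{\beta a(t-1)}$ is convex on $[0,\infty)$. Applying
Jensen's inequality and taking the supremum over $B$, we find
$me^{\beta a(m-1)}\leq e^{\beta b}m$. Hence
\begin{equation}\label{e.m}
m\leq1+\frac ba\qquad\text{whenever }L>2R.
\end{equation}

We needed no prior control of the region where the particle lands, because that
region is made of translates of $B$, and the same unknown $m$ governs them all.
The proof of the main theorem applies this observation to truncated means.

\subsection{JLM laws}
Jancovici, Lebowitz and Manificat \cite{JLM93} used electrostatic arguments to
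predict the probability of a large charge imbalance in a ball. For $Q\gg R^d$
particles in a ball of radius $R$, the predicted exponent is
$-\frac\beta4Q^2\log(Q/R^2)$ in dimension two, and of order $-\beta Q^2/R$ in
dimension three. Armstrong and Serfaty \cite{AS21} controlled particle numbers
down to the microscopic scale in the bulk of the gas. Thoma then proved the
following bounds, which hold everywhere in space.

\begin{theorem}[High Density JLM Law; {\cite[Theorem 1]{T22}}]\label{t.JLM}
There is a constant $C$, depending only on $d$ and $\kappa$, such that the
following holds for all $R\geq1$, $z\in\R^d$ and integers $Q\geq1$.
If $d=2$ and $\lambda\geq4$, then
\begin{equation}\label{e.JLM2}
\P\big(X(B_R(z))\geq Q\big)\leq
e^{-\frac12\beta\log(\frac14\lambda)Q^2+C(1+\beta\lambda^2R^2)Q}.
\end{equation}
If $d\geq3$ and $Q\geq CR^d+C\beta^{-1}R^{d-2}$, then
\begin{equation}\label{e.JLM3}
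\P\big(X(B_R(z))\geq Q\big)\leq e^{-2^{-d}\beta R^{2-d}Q(Q-1)}.
\end{equation}
In particular, if $d=2$ and $Q\geq16R^2$, then
\begin{equation}\label{e.JLM2opt}
\P\big(X(B_R(z))\geq Q\big)\leq
e^{-\frac\beta4\log(Q/R^2)Q^2+C\beta Q^2+CQ}.
\end{equation}
All three bounds also hold with the random center $x_1$ in place of $z$.
\end{theorem}

In \cite{T22}, the bound \eqref{e.JLM2} is stated for integers $\lambda\geq100$
and for $Q\geq C(\lambda^2R^2+\beta^{-1})/\log(\lambda/4)$. Our proof has no use
for these restrictions.

The argument of \cite[Section 2]{T22} averages all the particles of $B_R(z)$ at
once over annuli of size $\lambda R$. They then mix with the other particles of
$B_{\lambda R}(z)$, which costs a binomial coefficient. Young's inequality and
Stirling's formula balance this cost against a gain in volume, provided the
larger ball is not itself overcrowded. To remove that proviso, the estimate is
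iterated over the radii $\lambda^kR$ and the errors are summed. Ameur and
Troedsson \cite[Section 2]{AT25} follow the same scheme for Hele-Shaw
potentials, and the later density bounds of \cite{T25} take the law as an
input. We know of no other proof.

The proof below involves balls of one radius only, and it needs no counting of
index sets and no volume estimate. A single particle moves from $B$ to a
translate of $B$. We bound the result by the count in whichever of the two
balls is more crowded, and this costs a factor of $2$.

\begin{remark}[Sources of the ideas]
Inequality \eqref{e.one} is an instance of \emph{isotropic averaging}, which was
introduced by Lebl\'e \cite{L21} and developed by Thoma. One-particle versions
appear in \cite[Section 3]{T22} and \cite{T25}, where they are combined with
Theorem~\ref{t.JLM} to bound correlation functions. The zero-temperature
ancestor is Lieb's separation argument; see \cite{RS16}. Bounding the supremum
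of a local moment in terms of itself is a classical device for Gibbs measures,
in the spirit of Dobrushin's existence criterion \cite{D70}. What we add is the
observation that, after maximizing over the center, the one-particle inequality
suffices by itself. The main expression of this is the recursion \eqref{e.rec}.
\end{remark}

\begin{remark}
Since we maximize over all centers, we use $\Delta W\leq\kappa$ on all of
$\R^d$. This is the hypothesis of \cite[Theorem 1]{T22}. We do not treat the
variants with only local bounds on $\Delta W$ that are discussed in
\cite{T22,AT25,T25}.
\end{remark}

\subsection{Clustering and the $k$-point function}
For $0\leq k\leq N$, define
\[
\rho_k(y_1,\ldots,y_k)=\frac{N!}{(N-k)!}
\int p(y_1,\ldots,y_k,x_{k+1},\ldots,x_N)\,dx_{k+1}\cdots dx_N.
\]
Pointwise bounds on $\rho_k$ were deduced from the JLM law in
\cite[Theorem 2]{T22}, and were made uniform as $\beta\to0$ in \cite{T25}. As a
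by-product, we obtain them from the model computation alone.

\begin{theorem}\label{t.kpoint}
There is a constant $C$, depending only on $d$ and $\kappa$, such that
\[
\rho_k(y_1,\ldots,y_k)\leq(Ce^{\beta\kappa})^k
\exp\Big(-\beta\sum_{i<j}\big(\g(y_i-y_j)-\g(1)\big)_+\Big).
\]
\end{theorem}

The last factor equals $\prod_{i<j}\min(1,|y_i-y_j|^\beta)$ if $d=2$, and is at
most $e^{\beta\binom k2}\prod_{i<j}e^{-\beta\g(y_i-y_j)}$ if $d\geq3$. These are
the forms given in \cite{T22}.

\subsection{Notation}
The ball $B_R(z)$ is open, $|A|$ is the volume of $A$, and $t_+=\max(t,0)$. For a
random variable $F$ and an event $E$, we write $\E[F;E]=\E[F\one_E]$. Constants
$C$ depend only on $d$ and $\kappa$.

\section{High Density Estimates}

This section contains the whole proof of Theorem~\ref{t.JLM}. Lemma~\ref{l.mean}
establishes the one-particle inequality, Proposition~\ref{p.tail} turns it into
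an explicit tail bound, and the theorem follows by choosing $L$.

\begin{lemma}\label{l.mean}
For every $L>0$ and every configuration $(x,X')$, with $b=\kappa L^2/(2d)$,
\begin{equation}\label{e.mean}
p(x,X')\leq
\exp\Big(\beta b-\beta\sum_{j=2}^N\big(\g(x-x_j)-\g(L)\big)_+\Big)
\int p(x+y,X')\,\sigma_L(dy).
\end{equation}
In particular, \eqref{e.one} holds whenever $x_1$ and at least $q$ other
particles lie in a ball of radius $R\leq L/2$.
\end{lemma}

\begin{proof}
We may assume $\Ham(x,X')<\infty$, since otherwise $p(x,X')=0$. Newton's theorem
\cite[Theorem 9.7]{LL01} states that
\[
\int\g(v+y)\,\sigma_L(dy)=\min\big(\g(v),\g(L)\big),\qquad v\in\R^d.
\]
So averaging in $x$ lowers $\g(x-x_j)$ by exactly $(\g(x-x_j)-\g(L))_+$. It does
not raise $U$. It raises $|x|^2$ by $L^2$, and hence raises $W(x)$ by at most
$b$. Therefore
\[
\int\Ham(x+y,X')\,\sigma_L(dy)\leq
\Ham(x,X')+b-\sum_{j=2}^N\big(\g(x-x_j)-\g(L)\big)_+.
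\]
The integrand is bounded below on the sphere by lower semicontinuity, and
Jensen's inequality for $t\mapsto e^{-\beta t}$ gives \eqref{e.mean}. Finally,
each $j$ with $|x-x_j|<2R$ contributes at least $a$ to the sum, which gives
\eqref{e.one}.
\end{proof}

\begin{proposition}\label{p.tail}
Let $R>0$ and $L\geq2R$, and let $a,b\geq0$ be as in \eqref{e.ab}. For every
$z\in\R^d$ and every integer $Q\geq0$,
\begin{equation}\label{e.tail}
\P\big(X(B_R(z))\geq Q\big)\leq2^Qe^{\beta bQ-\beta a\binom Q2}.
\end{equation}
\end{proposition}

\begin{proof}
The case $Q=0$ is trivial. For integers $q\geq1$, put
\[
T_q=\sup_B\ \E\big[X(B);\,X(B)\geq q\big],
\]
where $B$ ranges over all balls of radius $R$. Note that $T_q\leq N<\infty$.

\emph{Step 1.} We claim that
\begin{equation}\label{e.rec}
T_{q+1}\leq2e^{\beta(b-aq)}\,T_q.
\end{equation}
Fix $B$, and let $A$ be the set of $X'$ having at least $q$ points in $B$. We use
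exchangeability, then \eqref{e.one} and a translation of the variable $x_1$, and
then exchangeability again:
\begin{align*}
\E\big[X(B);\,X(B)\geq q+1\big]
&=N\,\P(x_1\in B,\ X'\in A)\\
&\leq e^{\beta(b-aq)}\int N\,\P(x_1\in B+y,\ X'\in A)\,\sigma_L(dy)\\
&\leq e^{\beta(b-aq)}\int\E\big[X(B+y);\,X(B)\geq q\big]\,\sigma_L(dy).
\end{align*}
The last line also uses that $X'\in A$ implies $X(B)\geq q$. Now any two numbers
$n,n'\geq0$ satisfy
\[
n'\one_{\{n\geq q\}}\leq n\one_{\{n\geq q\}}+n'\one_{\{n'\geq q\}},
\]
because the first term on the right suffices if $n'\leq n$, and the second if
$n'\geq n$. Taking $n=X(B)$ and $n'=X(B+y)$ shows that the last integrand is at
most $2T_q$. This proves \eqref{e.rec}.

\emph{Step 2.} Let $\theta$ be half the right side of \eqref{e.tail}. Applying
\eqref{e.rec} for $q=1,\ldots,Q-1$ and using $b\geq0$ gives
$T_Q\leq\theta T_1$. Splitting according to whether $X(B)<Q$ gives
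$T_1\leq Q+T_Q$. Thus
\[
T_Q\leq\theta\,(Q+T_Q).
\]
If $\theta>\frac12$, then \eqref{e.tail} is trivial. Otherwise
$T_Q\leq2\theta Q$, and so $\P(X(B_R(z))\geq Q)\leq T_Q/Q\leq2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.JLM}]
Let $P$ denote either $\P(X(B_R(z))\geq Q)$ or $\P(X(B_R(x_1))\geq Q)$. In both
cases, for every $L\geq2R$,
\begin{equation}\label{e.both}
\log P\leq-(Q-1)\Big(\tfrac12\beta a\,(Q-2)-\beta b-\log2\Big).
\end{equation}
For the center $z$, this follows from \eqref{e.tail} with $Q-1$ in place of $Q$.
For the center $x_1$ it is trivial if $N=1$. If $N\geq2$, condition on $x_1=w$.
The event then says that the gas \eqref{e.cond} has at least $Q-1$ particles in
the fixed ball $B_R(w)$, so \eqref{e.tail} gives the same bound, uniformly in $w$.

If $d=2$, take $L=\lambda R/2$. Then $a=\log(\lambda/4)\leq\lambda^2R^2$ and
$b=\kappa\lambda^2R^2/16$. Since $(Q-1)(Q-2)\geq Q^2-3Q$, we get
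\[
\log P\leq-\tfrac12\beta\log(\tfrac14\lambda)\,Q^2
+\Big(\log2+\big(\tfrac32+\tfrac{\kappa}{16}\big)\beta\lambda^2R^2\Big)Q.
\]
This is \eqref{e.JLM2}, and the choice $\lambda=\sqrt Q/R$ gives
\eqref{e.JLM2opt}.

If $d\geq3$, take $L=8R$ and write $s=2^{-d}R^{2-d}$. Then
$a=4(1-4^{2-d})s\geq3s$ and $b=32\kappa R^2/d$. The large parenthesis in
\eqref{e.both} is therefore at least $\beta sQ$ as soon as
\[
Q\geq6+\frac2s\Big(b+\frac{\log2}{\beta}\Big)
=6+\frac{2^{d+6}\kappa}{d}R^d+\frac{2^{d+1}\log2}{\beta}R^{d-2}.
\]
As $R\geq1$, this holds when $Q\geq CR^d+C\beta^{-1}R^{d-2}$, and
\eqref{e.JLM3} follows.
\end{proof}

\section{Clustering Estimates}

We bound $\rho_k$ by conditioning on one particle after another, as in
\cite[Section 3]{T22}. The mean bound \eqref{e.m} takes the place that the JLM
law has there.

\begin{proof}[Proof of Theorem~\ref{t.kpoint}]
We argue by induction on $k$, starting from $\rho_0=1$. Let
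$Y=(y_2,\ldots,y_k)$. For $1\leq L\leq2$ we have $b\leq\kappa$ and
$\g(L)\leq\g(1)$. Apply \eqref{e.mean} at $(y_1,Y,x_{k+1},\ldots,x_N)$, discard
the terms with $j>k$, and integrate over $x_{k+1},\ldots,x_N$. Averaging over
$L\in[1,2]$ with weight proportional to $L^{d-1}$ gives
\[
\rho_k(y_1,Y)\leq
\frac{e^{\beta\kappa-\beta\sum_{j=2}^k(\g(y_1-y_j)-\g(1))_+}}
{|B_2(0)\setminus B_1(0)|}\int_{B_2(y_1)}\rho_k(x,Y)\,dx.
\]
It remains to bound the integral by $C\rho_{k-1}(Y)$. By induction,
$\rho_{k-1}(Y)$ is finite. If it is zero, so is the integral. Otherwise
$\rho_k(\cdot,Y)/\rho_{k-1}(Y)$ is the one-point function of the gas obtained by
fixing $k-1$ particles at $Y$. As in \eqref{e.cond}, this gas satisfies the
hypotheses of Section~\ref{s.setting} with the same $\kappa$. By \eqref{e.m}
with $R=2$ and $L=8$, its mean number of particles in $B_2(y_1)$ is at most $C$.
\end{proof}

\end{document}
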